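# Filtered geometric lattices: a counterexample, and a short proof over the rationals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito and Björner assert that the flats of a weighted matroid whose weight exceeds a suitable threshold form a homotopy Cohen–Macaulay poset. We show that this is false. There is a counterexample of rank four on eleven elements, and Cohen–Macaulayness can fail in every positive characteristic. We then prove, under the original hypotheses, that the poset is Cohen–Macaulay in characteristic zero. The proof is a single Laplacian estimate. The associated tropical Lefschetz Section Theorem in $\mathbb R^d$ likewise holds over $\mathbb Q$ and fails over $\mathbb Z$.

The proper part of a geometric lattice has reduced homology only in its top dimension. This was discovered by Folkman [Fo] and strengthened to shellability by Björner [Bj1]. In tropical geometry the same complex appears as the link of the origin in a Bergman fan [AK], and Lefschetz theory leads one to ask about the part of this link that lies in a halfspace. Mikhalkin and Ziegler conjectured that this part is again shellable; see [Bj3, Section 3]. The main theorem of Adiprasito and Björner [AB] asserts the homotopical form of their conjecture.

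This paper gives an elementary treatment of that theorem. **It cannot be proved at its stated strength, because it is false.** We prove it with rational homology in place of homotopy, and show that no field of positive characteristic can replace $\mathbb Q$.

## The results for geometric lattices.

Let $M$ be a loopless matroid of rank $r$ on a finite set $E$, and let $\mathcal L$ be its poset of flats other than $\varnothing$ and $E$. For a *weight* $\omega\in\mathbb R^E$ and $S\subseteq E$, write $\omega\cdot S=\sum_{e\in S}\omega_e$. Call $\omega$ *generic* if $\omega\cdot S\ne0$ whenever $\varnothing\ne S\ne E$. The *filtered geometric lattice* at threshold $t$ is
$$\mathcal L^{>t}=\{F\in\mathcal L:\ \omega\cdot F>t\}.$$
The assertion of [AB, Theorem 2.1] is:

> $(\ast)$ For $r\ge2$, generic $\omega$ and $t\le\min\{0,\omega\cdot E\}$, the poset $\mathcal L^{>t}$ is homotopy Cohen–Macaulay of dimension $r-2$.

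In rank four this would make $\mathcal L^{>t}$ simply connected.

**Theorem 2.1.** *There is a binary matroid of rank $4$ on $11$ elements, with a generic weight of total sum $0$, such that $H_1(\mathcal L^{>0};\mathbb Z)\neq0$. Moreover, for every prime $p$ and every $r\ge4$, some $\mathcal L^{>t}$ satisfying the hypotheses of $(\ast)$ is not Cohen–Macaulay in characteristic $p$.*

**Theorem 3.1.** *For $r\ge2$, generic $\omega$ and $t\le\min\{0,\omega\cdot E\}$, the poset $\mathcal L^{>t}$ is Cohen–Macaulay over $\mathbb Q$ of dimension $r-2$. If $t<\min\{0,\omega\cdot E\}$, genericity is not needed.*

The argument in [AB] shells the filtered Boolean lattice and compares it with $\mathcal L^{>t}$ through a Quillen-type fiber lemma. Section 4.1 locates the step that fails. Our proof uses neither tool, only standard properties of flats and linear algebra.

Summing local Laplacian estimates is the method of Garland [Ga]; see [KT, BW] for versions for posets. We apply it to the Whitney homology complex, which goes back to Baclawski [Ba]. Our estimate is modelled on a standard identity in the Orlik–Solomon algebra [OS]: the anticommutator of $\partial$ with multiplication by $\sum\omega_e e$ is the scalar $\omega\cdot E$. The inner product was suggested by the contravariant form of Schechtman and Varchenko [SV]. The additional observation is that discarding flats of low weight turns the identity into an inequality in the useful direction.

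Earlier cases of $(\ast)$ include free matroids [Bj4], weights with one negative entry [WW], and rank three; see the introduction of [AB]. These are not affected by Theorem 2.1.

## The results for tropical varieties.

From $(\ast)$, Adiprasito and Björner deduce that a smooth tropical variety of dimension $n$ is obtained from its intersection with a chamber complex by attaching $n$-cells [AB, Theorem 7.4]. This needs the same correction.

**Theorem 5.1.** *Let $X\subseteq\mathbb R^d$ be a smooth tropical variety of dimension $n$, and let $H$ be a chamber complex. Then $H_i(X,X\cap H;\mathbb Q)=0$ for $i<n$. With integer coefficients this fails for some $X$ and $H$ with $(d,n,i)=(10,3,2)$.*

We do not treat the other ambient spaces of [AB], nor its theorems on complements and $(p,q)$-homology.

## Outline of the paper.

Section 1 fixes conventions. Sections 2 and 3 contain the counterexamples and the proof over $\mathbb Q$, and are independent of each other. Section 4 collects remarks, and Section 5 treats tropical varieties. No result of [AB] is used.

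# Part 1. Weighted matroids

## 1. Background on posets and matroids.

### 1.1. Cohen–Macaulay posets.

We identify a poset with its order complex, whose simplices are the totally ordered subsets, here called *flags*. The empty flag has dimension $-1$.

A pure complex is *Cohen–Macaulay over* a ring if the link of every face, including the empty face, has no reduced homology over that ring below its dimension. It is *homotopy Cohen–Macaulay* if every $m$-dimensional link is $(m-1)$-connected. Shellability implies the latter property, which implies Cohen–Macaulayness over $\mathbb Z$ and over every field [Bj2].

Over a field, the property depends only on the characteristic. The link of a flag is a join of open intervals of the poset with bottom and top adjoined. By the Künneth formula, it therefore suffices to check the vanishing for these intervals.

### 1.2. Flats.

Write $F\lessdot G$ if the flat $G$ covers the flat $F$. We use three standard facts [Ox].

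- **(M1)** An interval $[D,G]$ is the lattice of flats of the loopless matroid $(M|G)/D$ on $G\setminus D$.
- **(M2)** Two distinct flats that cover a common flat are both covered by their join.
- **(M3)** For a fixed flat $F$, the sets $G\setminus F$ with $F\lessdot G$ partition $E\setminus F$.

## 2. Two projective planes glued along a line.

**Theorem 2.1.** *There is a binary matroid of rank $4$ on $11$ elements, with a generic weight of total sum $0$, such that $H_1(\mathcal L^{>0};\mathbb Z)\neq0$. Moreover, for every prime $p$ and every $r\ge4$, some $\mathcal L^{>t}$ satisfying the hypotheses of $(\ast)$ is not Cohen–Macaulay in characteristic $p$.*

*Proof.* Let $V=\mathbb F_p^2$. In the projective space of $V\oplus\mathbb F_p\oplus\mathbb F_p$, consider the sets of points
$$A=\{a_u=[u,1,0]:u\in V\},\qquad B=\{b_v=[v,0,1]:v\in V\},\qquad C=\{[w,0,0]:0\ne w\in V\}.$$
Thus $A\cup C$ and $B\cup C$ are projective planes meeting in the line $C$. Let $M_p$ be the rank $4$ matroid on $E=A\cup B\cup C$.

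Give the $2p^2$ points of $A\cup B$ weight $p+1$, and the $p+1$ points of $C$ weight $-2p^2$. The total weight is $0$. For $p=2$ there are eight points of weight $3$ and three of weight $-8$. This weight is generic, since $3i=8j$ with $0\le i\le8$ forces $(i,j)=(0,0)$ or $(8,3)$.

A line through a point of $A$ and a point of $B$ contains no other point of $E$. A plane not containing $C$ meets it in one point $[w,0,0]$, and meets $E$ in a set
$$\{a_{u+sw}:s\in\mathbb F_p\}\ \cup\ \{b_{v+sw}:s\in\mathbb F_p\}\ \cup\ \{[w,0,0]\}.\tag{1}$$
So the following list of the elements of $\mathcal L$ is complete.

| Rank | Flat | Weight | For $p=2$ |
|---|---|---|---|
| 1 | point of $A\cup B$ | $p+1$ | $3$ |
| 1 | point of $C$ | $-2p^2$ | $-8$ |
| 2 | $\{a_u,b_v\}$ | $2(p+1)$ | $6$ |
| 2 | line of $A\cup C$ or $B\cup C$, other than $C$ | $p-p^2$ | $-2$ |
| 2 | $C$ | $-2p^2(p+1)$ | $-24$ |
| 3 | plane of the form (1) | $2p$ | $4$ |
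| 3 | $A\cup C$ or $B\cup C$ | $-p^2(p+1)$ | $-12$ |

The points and lines of positive weight form the barycentric subdivision of the complete bipartite graph $\Gamma$ on $A$ and $B$. Each plane $F$ of the form (1) attaches a cone over the complete bipartite subgraph $\Gamma_F$ on $F\cap A$ and $F\cap B$. Hence
$$H_1(\mathcal L^{>0};\mathbb Z)=H_1(\Gamma;\mathbb Z)\Big/\sum_F H_1(\Gamma_F;\mathbb Z).$$

Define $\varphi:H_1(\Gamma;\mathbb Z)\to\mathbb F_p$ by assigning $\det(u,v)$ to the oriented edge $a_u\to b_v$. On the $4$-cycle $a_u\,b_v\,a_{u'}\,b_{v'}$ its value is
$$\det(u,v)-\det(u',v)+\det(u',v')-\det(u,v')=\det(u-u',\,v-v').$$
In particular, $\varphi$ is onto. If the $4$-cycle lies in $\Gamma_F$, then $u-u'$ and $v-v'$ are multiples of the same vector $w$, and the value is $0$. Since $4$-cycles generate the first homology of a complete bipartite graph, $\varphi$ descends to a surjection
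$$H_1(\mathcal L^{>0};\mathbb Z)\twoheadrightarrow\mathbb F_p .$$
Taking $p=2$ proves the first claim. For every $p$, the two-dimensional complex $\mathcal L^{>0}$ has nonzero first homology over each field of characteristic $p$.

For the second claim, add $r-4$ coloops $f_1,\dots,f_{r-4}$ of positive weight, and keep $t=0$. Perturb the weight so that it is generic, $E$ has positive weight, and no sign in the table changes. The hypotheses of $(\ast)$ now hold. The complex just studied is the link of the flag consisting of the flats $E\cup\{f_1,\dots,f_j\}$ with $0\le j<r-4$. $\square$

## 3. Cohen–Macaulayness in characteristic zero.

**Theorem 3.1.** *For $r\ge2$, generic $\omega$ and $t\le\min\{0,\omega\cdot E\}$, the poset $\mathcal L^{>t}$ is Cohen–Macaulay over $\mathbb Q$ of dimension $r-2$. If $t<\min\{0,\omega\cdot E\}$, genericity is not needed.*

We single out a small subcomplex of the chain complex, bound its Laplacian from below, and then move every cycle into it.

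### 3.1. Positive flats.

Suppose that $\omega$ is generic and $t=\min\{0,\omega\cdot E\}$. No $F\in\mathcal L$ has weight $t$, since neither $F$ nor $E\setminus F$ has weight $0$. So we may lower $t$ slightly without changing $\mathcal L^{>t}$.

From now on we assume only that $t<\min\{0,\omega\cdot E\}$, and we allow $r=1$. Put
$$\mathcal P=\mathcal L^{>t},\qquad h(F)=\omega\cdot F-t,$$
and call a flat *positive* if $h(F)>0$. Our assumption says that $\varnothing$ and $E$ are positive. By (M1), it is inherited by every interval $[D,G]$ with positive endpoints, with threshold $t-\omega\cdot D$ and the same function $h$.

By (M3), every flat $F$ satisfies
$$h(F)+\sum_{G\gtrdot F}\big(h(G)-h(F)\big)=h(E).\tag{2}$$
Taking $F=\varnothing$ and using $h(\varnothing)>0$, we get
$$\sum_{G\text{ positive atom}}h(G)\ \ge\ \sum_{G\text{ atom}}h(G)\ \ge\ h(E)\ >\ 0.\tag{3}$$
In particular, there is a positive atom. Applied to intervals, this shows that $\mathcal P$ is pure of dimension $r-2$.

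### 3.2. The Whitney complex.

We work in the augmented real chain complex of $\mathcal P\cup\{E\}$, writing flags in decreasing order. Make distinct flags orthogonal, with
$$\big\|[F_k,\dots,F_1]\big\|^2=\frac1{h(F_k)\cdots h(F_1)}.$$
The empty flag $[\,]$ has norm $1$. For a chain $z$ of $\mathcal P_{<F}$, let $F*z$ be the result of prepending $F$ to each flag. Then $\partial(F*z)=z-F*\partial z$.

A cycle $z$ supported on flats of rank at most $m$, where $m\geq1$, can be written as
$$z=z'+\sum_{\operatorname{rk}F=m}F*z_F,\tag{4}$$
with $z'$ supported in ranks below $m$. Each $z_F$ is a cycle of $\mathcal P_{<F}$, because the terms of $\partial z$ that contain $F$ add up to $-F*\partial z_F$.

For a positive flat $F$ of rank $k\ge1$, define
$$W_F=\{F*z:\ z\text{ is a }(k-2)\text{-cycle of }\mathcal P_{<F}\}.$$
Put $W_\varnothing=\mathbb R\,[\,]$, and $W_F=0$ if $F$ is not positive. Let $W_k$ be the orthogonal sum of the $W_F$ with $\operatorname{rk}F=k$. For $x\in W_k$, write $x_F$ for its component in $W_F$. These spaces have three properties.

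- **(W1)** Every $(k-1)$-cycle supported in ranks at most $k$ lies in $W_k$. This is clear for $k=0$. Otherwise use (4) with $m=k$, where $z'=0$ for reasons of dimension.
- **(W2)** $\partial W_F\subseteq\bigoplus_{D\lessdot F}W_D$. This follows from (W1), since $\partial(F*z)=z$ for a cycle $z$.
- **(W3)** $\langle\partial x,\partial y\rangle=h(F)\langle x,y\rangle$ for $x,y\in W_F$ and $F\ne\varnothing$. This follows from the same formula and the choice of norm.

Thus $W_r\to\dots\to W_0$ is a chain complex. Let $\delta:W_k\to W_{k+1}$ be the adjoint of $\partial:W_{k+1}\to W_k$.

### 3.3. The estimate.

**Proposition 3.2.** *For $0\le k\le r-1$ and $x\in W_k$,*
$$\|\partial x\|^2+\|\delta x\|^2\ \ge\ h(E)\,\|x\|^2 .$$

*Proof.* We use induction on $r\ge1$.

*Case $k=0$.* We have $\delta[\,]=\sum h(G)[G]$, summed over the positive atoms. Its squared norm is $\sum h(G)$, which is at least $h(E)$ by (3).

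*Case $1\le k\le r-2$.* Let $F$ and $G$ range over all flats of ranks $k$ and $k+1$, respectively, and put $x^G=\sum_{F\lessdot G}x_F$. We claim that
$$\|\partial x^G\|^2+\|(\delta x)_G\|^2\ \ge\ h(G)\,\|x^G\|^2\qquad\text{for every }G.\tag{5}$$
If $G$ is not positive, the right side is at most $0$. If $G$ is positive, (5) is the induction hypothesis for $M|G$, applied to $x^G$. Indeed, the complex of $M|G$ consists of the $W_D$ with $D\le G$. Its adjoint map sends $x^G$ to $(\delta x)_G$, because $\langle x,\partial y\rangle=\langle x^G,\partial y\rangle$ for $y\in W_G$ by (W2).

For $F\ne F'$, (W2) shows that $\langle\partial x_F,\partial x_{F'}\rangle=0$ unless $F$ and $F'$ cover a common flat. In that case they lie below exactly one $G$, by (M2). Grouping the cross terms by $G$ gives
$$\|\partial x\|^2=\sum_F\|\partial x_F\|^2+\sum_G\Big(\|\partial x^G\|^2-\sum_{F\lessdot G}\|\partial x_F\|^2\Big).$$
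Add $\|\delta x\|^2=\sum_G\|(\delta x)_G\|^2$, and apply (5), (W3) and (2):
$$\|\partial x\|^2+\|\delta x\|^2\ \ge\ \sum_F\Big(h(F)+\sum_{G\gtrdot F}\big(h(G)-h(F)\big)\Big)\|x_F\|^2\ =\ h(E)\,\|x\|^2 .$$

*Case $k=r-1\ge1$.* The operator $\Lambda=\partial\delta+\delta\partial$ is self-adjoint and commutes with $\partial$. The desired inequality says that its eigenvalues on $W_k$ are at least $h(E)$. The previous cases establish this on $W_{r-2}$.

Let $x\in W_{r-1}$ be an eigenvector. If $\partial x\neq0$, then $\partial x\in W_{r-2}$ is an eigenvector with the same eigenvalue, and we are done. If $\partial x=0$, then $x=\partial y$ with $y=E*x\in W_E=W_r$. By (W3), $\delta\partial y=h(E)y$. Hence $\Lambda x=\partial\delta\partial y=h(E)x$. $\square$

**Proof of Theorem 3.1.** Purity was shown in Section 3.1. Since the hypothesis passes to intervals, it suffices to prove that $\widetilde H_{k-1}(\mathcal P;\mathbb R)=0$ for $0\le k\le r-2$. We use induction on $r$. As $\mathcal P$ is nonempty, we may assume $k\ge1$.

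Let $z$ be a $(k-1)$-cycle of $\mathcal P$ supported in ranks at most $m$, where $k<m\le r-1$. In the decomposition (4), each $z_F$ is a cycle of $\mathcal P_{<F}$ of dimension $k-2<m-2$. By induction, $z_F=\partial y_F$ for a chain $y_F$ of $\mathcal P_{<F}$. Then
$$z+\sum_F\partial(F*y_F)=z'+\sum_F y_F$$
is supported in ranks below $m$. Repeating this step and using (W1), we may assume that $z\in W_k$.

Since $k+1<r$, the space $\partial W_{k+1}$ consists of boundaries in $\mathcal P$. Subtract from $z$ its orthogonal projection onto this space. The resulting homologous cycle is annihilated by both $\partial$ and $\delta$, so it is zero by Proposition 3.2. $\square$

## 4. Remarks and an open problem.

### 4.1. The gap in the earlier argument.

The proof of [AB, Theorem 2.8] applies a fiber lemma to the inclusion of $\mathcal L^{>t}$ in the poset of all nonempty proper subsets of weight greater than $t$. Such a subset $S$ may have a closure $\overline S$ of weight less than $t$. The induction hypothesis is then invoked for $M/\overline S$. But the new threshold $t-\omega\cdot\overline S$ is positive, and so lies outside the permitted range. The subsequent dimension count also treats $\overline S$ as an element of $\mathcal L^{>t}$.

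For example, in $M_2$ let $S$ consist of two points of $A$. Then $S$ has weight $6$ and $\overline S$ has weight $-2$. The fiber above $S$ consists of two planes, and the ideal below $S$ consists of two points. Their join is a circle, whereas the argument needs it to be simply connected.

### 4.2. What remains true over the integers.

By Theorem 3.1, the groups $\widetilde H_i(\mathcal L^{>t};\mathbb Z)$ are finite for $i<r-2$, and every link of positive dimension is connected. In particular, $(\ast)$ holds for $r\le3$, so the counterexample has the least possible rank.

### 4.3. Shellability.

Theorem 2.1 shows that $\mathcal L^{>t}$ need not be shellable. This answers [AB, Open Problem 3.2], which was recently raised again in [BDNPP].

### 4.4. The origin of the example.

On $M_2$, put weight $1$ on the points of $A\cup B$ and weights $-2,-2,-4$ on $C$. For this nongeneric weight, $\mathcal L^{>0}$ is the complex opposite a chamber in the building of $\mathrm{SL}_4(\mathbb F_2)$. Such complexes are known to behave exceptionally over very small fields; see Tits [Ti] and Abramenko [Ab]. Our example came from changing that weight to a generic one.

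The matroid $M_p$ contains a projective plane over $\mathbb F_p$, so it is realizable only in characteristic $p$.

**Open Problem 4.1.** Does $(\ast)$ hold for matroids realizable over $\mathbb C$?

# Part 2. Smooth tropical varieties

## 5. The Lefschetz Section Theorem over the rationals.

For a smooth complex projective variety of dimension $n$, the integral homology relative to a hyperplane section vanishes in degrees below $n$ [AF].

### The tropical case.

For $S\subseteq E$, let $\mathbf e_S$ be the image of its characteristic vector in $\mathbb R^E/\mathbb R(1,\dots,1)$. The *Bergman fan* $\mathfrak B(M)$ has one cone for each flag of $\mathcal L$, spanned by the $\mathbf e_F$ with $F$ in the flag. Linear functions on the ambient space correspond to weights of total sum $0$.

A *smooth tropical variety* of dimension $n$ in $\mathbb R^d$ is the support of a finite polyhedral complex whose tangent fan at each point has support linearly isomorphic to that of an $n$-dimensional Bergman fan. The isomorphisms are usually required to be integral, which we do not need. Bergman fans are smooth in this stronger sense too; cf. [AK].

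A *chamber complex* is a polyhedral space $H\subset\mathbb R^d$ whose complementary components are the interiors of $d$-dimensional *pointed* polyhedra, that is, polyhedra containing no line. These polyhedra are its *chambers*.

**Theorem 5.1.** *Let $X\subseteq\mathbb R^d$ be a smooth tropical variety of dimension $n$, and let $H$ be a chamber complex. Then $H_i(X,X\cap H;\mathbb Q)=0$ for $i<n$. With integer coefficients this fails for some $X$ and $H$ with $(d,n,i)=(10,3,2)$.*

By excision, with any coefficients,
$$H_i(X,X\cap H)=\bigoplus_{Q\text{ chamber}}H_i(X\cap Q,\,X\cap\partial Q).\tag{6}$$
As in [AB, Section 7], we sweep each chamber with a concave function. A filtration of the cellular chain complex takes the place of stratified Morse theory.

**Proof of the rational vanishing.** Assume $n\ge1$. Fix a chamber $Q=\{\ell_1\ge0,\dots,\ell_m\ge0\}$, with the $\ell_j$ affine and nonconstant. Subdivide $X\cap Q$ by intersecting cells of $X$ with faces of $Q$. All cells are pointed, and an unbounded pointed polyhedron deformation retracts to its boundary. So the summand for $Q$ in (6) is computed by the cellular chain complex on the bounded cells $\sigma\not\subseteq\partial Q$.

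Since $Q$ is pointed, $f=\sum_j\log\ell_j$ is strictly concave on its interior. On each of these cells $\sigma$, it attains its maximum at a unique point $x_\sigma$. For a face $\tau\not\subseteq\partial Q$ of $\sigma$, either $x_\tau=x_\sigma$ or $f(x_\tau)<f(x_\sigma)$. Filter the chain complex by the values $f(x_\sigma)$. The associated graded complex is a direct sum of complexes $C(x)$, spanned by the cells with $x_\sigma=x$. It suffices to show that $H_i(C(x))=0$ for $i<n$.

Put $\lambda=-df_x$. By concavity, the cells of $C(x)$ are the bounded cells $\sigma\ni x$ with $\lambda\ge0$ on $\sigma-x$. Boundedness is automatic here, because $\lambda<0$ on every nonzero recession direction of $Q$. Thus $C(x)$ computes the Borel–Moore homology of the union of those cones of the tangent fan $T_xX$ that lie in $\{\lambda\ge0\}$.

The relative interior of any other cone meets $\{\lambda\ge0\}$ in a set that is empty or homeomorphic to a closed halfspace. Such sets have zero Borel–Moore homology. Adding them in order of dimension, the long exact sequence gives
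$$H_i(C(x))\cong H_i^{\mathrm{BM}}\big(T_xX\cap\{\lambda\ge0\}\big).$$

The right side depends only on the support of $T_xX$. Identify this support with $\mathfrak B(M)$, where $M$ has rank $n+1$, and apply the same argument to the cones of $\mathfrak B(M)$. With $\omega$ the weight corresponding to $\lambda$, those lying in $\{\lambda\ge0\}$ form the cone over
$$\{F\in\mathcal L:\omega\cdot F\ge0\}=\mathcal L^{>-\varepsilon},$$
for small $\varepsilon>0$. Therefore $H_i(C(x))\cong\widetilde H_{i-1}(\mathcal L^{>-\varepsilon};\mathbb Q)$. This vanishes for $i<n$ by the second sentence of Theorem 3.1. $\square$

**Proof of the integral failure.** Let $X=\mathfrak B(M_2)\subset\mathbb R^{10}$, with the weight $\omega$ of Section 2. Let $K$ be the cone spanned by all $\mathbf e_S$ with $S\subset E$ and $\omega\cdot S<0$. It is pointed, since $\omega$ is negative on its generators. It is full-dimensional, since it contains $\mathbf e_{\{c\}}$ and $\mathbf e_{\{a,c\}}$ for all $c\in C$ and $a\in A\cup B$.

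Choose $u$ in the interior of $K$. Every point outside $K$ is uniquely of the form $y-su$ with $y\in\partial K$ and $s>0$. So $K$ and the cones $\tau-\mathbb R_{\ge0}u$, for the facets $\tau$ of $K$, are the maximal cones of a complete fan, and all are pointed. Let $H$ be the codimension-one skeleton of this fan, translated by $-u$. Then $Q=K-u$ is a chamber, with the origin in its interior and with recession cone $K$.

The set $X\cap Q$ is star-shaped, hence contractible. A ray from the origin meets $\partial Q$ if and only if it is not contained in $K$, and then it does so exactly once. Therefore $X\cap\partial Q\simeq X\setminus K$.

Each $y\in X$ is uniquely a positive combination of the vectors $\mathbf e_F$ along a flag. Write $y=y_++y_-$ according to the sign of $\omega\cdot F$, so that $y_-\in K$. If $y\notin K$, then $y_++sy_-\notin K$ for $0\le s\le1$, because $K$ is closed under addition. This homotopy retracts $X\setminus K$ onto the set of nonzero points with $y_-=0$, which is homeomorphic to $\mathcal L^{>0}\times\mathbb R$. By Theorem 2.1,
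$$H_2(X\cap Q,X\cap\partial Q;\mathbb Z)\cong H_1(\mathcal L^{>0};\mathbb Z)\neq0,$$
and (6) completes the proof. $\square$
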